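\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{letteredthm}{Theorem}
\renewcommand{\theletteredthm}{\Alph{letteredthm}}
\newtheorem*{thm*}{Theorem}

\def\bR{{\mathbb R}}
\def\del{{\partial}}

\begin{document}

\title{Rectangular pegs between two graphs by calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof that a Jordan curve made from the graphs of two continuous functions inscribes a rectangle of each aspect ratio.  This contains a theorem of Greene and Lobb for graphs of restricted Lipschitz constant, whose earlier proofs rest on Floer homology or on microlocal sheaf theory.  We find the rectangle as a critical point of an explicit function of five real variables.  The only topology needed is that a disc does not retract onto its boundary.
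\end{abstract}

\maketitle

\section{Introduction.}
\label{sec:intro}

A rectangle is \emph{inscribed} in a Jordan curve if its four vertices lie on the curve, and it is a \emph{$\theta$-rectangle} if $\theta$ is an angle between its diagonals.  Toeplitz asked in 1911 whether every Jordan curve has an inscribed square \cite{toeplitz}.  Greene and Lobb proved that smooth curves inscribe $\theta$-rectangles for all $\theta$ \cite{GLsmooth}, but for arbitrary curves even Toeplitz's question is open (see \cite{GLmeasure} for recent progress).

We are concerned with a class of curves studied by Tao.  Let $f,g \colon [0,1] \to \bR$ be continuous functions that agree at $0$ and at $1$, with $f > g$ on $(0,1)$, and write $\gamma(f,g)$ for the union of their graphs.  Tao found an inscribed square when $f$ and $g$ have Lipschitz constant less than $1$ \cite{tao}, and Rifford reached the constant $1$ by estimating the size of that square \cite{rifford}.  Greene and Lobb then went further.

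\begin{thm*}[Greene--Lobb {\cite[Theorem A]{GLgraphs}}]
Let $0 < \theta \leq \pi/2$.  The curve $\gamma(f,g)$ inscribes a $\theta$-rectangle whenever the Lipschitz constants of $f$ and $g$ are below $\tan(\frac{\theta+\pi}{4})$.
\end{thm*}

\noindent
Our purpose is to give a short proof of this theorem.  The proof makes no use of the Lipschitz hypothesis, so we state the result without it.

\begin{letteredthm}
\label{thm:main}
For all continuous $f$ and $g$ as above and all $0 < \theta \leq \pi/2$, the curve $\gamma(f,g)$ inscribes a $\theta$-rectangle.
\end{letteredthm}

What is new here is the proof.  The statement of Theorem~\ref{thm:main} follows from the work of Asano and Ike \cite{AIpeg,AIliouville}, whose theorem (which they report was also obtained by Guillermou) covers many more curves, including all rectifiable ones.  Their argument uses sheaf quantization and the completeness of the Tamarkin category.  The argument of \cite{GLgraphs} uses the Jordan Floer homology of \cite{GLfloer} and follows its spectral invariants along isotopies of approximating curves.

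In both arguments the main task is to keep the rectangle from collapsing to a point.  The remedy, due to Greene and Lobb \cite{GLfloer}, is to find a rectangle whose \emph{action} lies strictly between $0$ and the area $A$ enclosed by the curve.  We keep this idea, but the role of the action is now played by a piecewise $C^1$ function
\[ S \colon \bR^5 \longrightarrow \bR, \]
given by formula \eqref{e:S} below.  Three of its variables fix the $x$-coordinates of the vertices.  The other two act as switches, which move the rightmost and the leftmost vertex from one graph to the other.  With critical points understood as in Definition~\ref{defin:critical}, Theorem~\ref{thm:main} is the combination of the following two statements.

\begin{prop}
\label{prop:rectangle}
If $S$ has a critical point $p$ with $S(p) \notin \{0,A\}$, then $\gamma(f,g)$ inscribes a $\theta$-rectangle.
\end{prop}

\begin{prop}
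\label{prop:critical}
The function $S$ has a critical point $p$ with $0 < S(p) < A$.
\end{prop}

\noindent
The first is a computation of $dS$.  For the second, we exhibit a flat disc on which $S < A$, on whose boundary $S \leq 0$, and whose boundary links a small $3$-sphere on which $S > 0$.  The curve is never approximated or perturbed.

\subsection*{Plan of the paper.}
Section~\ref{sec:function} defines $S$ and proves Proposition~\ref{prop:rectangle}.  Section~\ref{sec:linking} proves Proposition~\ref{prop:critical}.

\subsection*{Acknowledgements.}
Besides the action criterion, we borrow several ideas, although we prove everything that we use from them.  Lemma~\ref{lem:form} is a pointwise converse to the area identity for moving quadrilaterals used by Karasev \cite{karasev} and Tao \cite{tao}.  Finding Lagrangian intersections as critical points of a function with finitely many auxiliary variables is the method of generating functions \cite{chaperon,laudenbachsikorav,viterbo}, and our switches are variants of the usual cubic generating function of a fold.  The disc and the sphere are arranged as in Rabinowitz's linking theorem \cite[Theorem 5.3]{rabinowitz}; Hofer and Zehnder used such an arrangement to find closed characteristics of positive and bounded action \cite{hoferzehnder}.  The treatment of the corners of $S$ follows Clarke \cite{clarke} and Chang \cite{chang}.

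\section{A function of five variables.}
\label{sec:function}

In this section we express the condition of being a $\theta$-rectangle as the vanishing of a covector, build the two switches, and assemble these pieces into $S$.

Throughout, we extend $f$ and $g$ continuously to $\bR$ by making them constant on $(-\infty,0]$ and on $[1,\infty)$, and we put
\[ h = f-g, \qquad A = \int_0^1 h, \qquad \rho = \tan(\theta/2). \]
Thus $h$ is positive on $(0,1)$ and zero elsewhere.  The curve $\gamma(f,g)$ still consists only of the graphs over $[0,1]$.

\subsection{Rectangles.}
Define the following functions of $(m,a,b) \in \bR^3$:
\begin{gather*}
x_1 = m+a+b, \qquad x_2 = m-a+b, \qquad x_3 = m-a-b, \qquad x_4 = m+a-b, \\
x_+ = \max_i x_i = m+|a|+|b|, \qquad x_- = \min_i x_i = m-|a|-|b|, \qquad q = \frac{2b^2}{\rho} - 2\rho a^2 .
\end{gather*}
For $y = (y_1,y_2,y_3,y_4) \in \bR^4$, let
\[ \alpha(y) = y_1 \, dx_1 - y_2 \, dx_2 + y_3 \, dx_3 - y_4 \, dx_4 + dq . \]

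\begin{lem}
\label{lem:form}
If $\alpha(y)$ vanishes at $(m,a,b)$, then
\begin{equation}
\label{e:sides}
y_1 - y_4 = y_2 - y_3 = 2\rho a \qquad \text{and} \qquad y_2 - y_1 = y_3 - y_4 = 2b/\rho .
\end{equation}
If also $(a,b) \neq (0,0)$, then the points $z_i = (x_i,y_i)$ are the vertices of a $\theta$-rectangle.
\end{lem}

\begin{proof}
The coefficients of $dm$, $da$, and $db$ give
\[ y_1 - y_2 + y_3 - y_4 = 0, \qquad y_1 + y_2 - y_3 - y_4 = 4\rho a, \qquad y_1 - y_2 - y_3 + y_4 = -4b/\rho , \]
and \eqref{e:sides} follows.  Hence $z_1 - z_2 = z_4 - z_3 = (2a,-2b/\rho)$ and $z_1 - z_4 = (2b,2\rho a)$.  The second vector is obtained from the first by a quarter turn and scaling by $\rho$.  A rectangle with side ratio $\rho = \tan(\theta/2)$ is a $\theta$-rectangle.
\end{proof}

\subsection{Two switches.}
Consider the $C^1$ functions
\[ \chi(t) = \int_0^t \max\{6s(1-s),0\} \, ds, \qquad \psi(t) = \int_0^t \max\{s(s-1),0\} \, ds . \]
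The first equals $0$ for $t \leq 0$, equals $1$ for $t \geq 1$, and has positive derivative on $(0,1)$.  The second vanishes on $[0,1]$ and has positive derivative elsewhere; in particular it is negative for $t<0$.  The right and left switches are the $C^1$ functions on $\bR^2$ given by
\begin{align*}
R(x,\xi) &= \chi(\xi) \int_x^{\infty} h \; - \; \xi \max\{x-1,0\}^2 - \psi(\xi), \\
L(x,\eta) &= \chi(\eta) \int_{-\infty}^x h \; - \; \eta \max\{-x,0\}^2 - \psi(\eta).
\end{align*}

\begin{lem}
\label{lem:switch}
The switches have the following properties.
\begin{enumerate}
\item Where $\del_\xi R = 0$, we have $x \leq 1$, and there is $j \in \{0,1\}$ with $R = j \int_x^\infty h$ and $\del_x R = -j\,h(x)$.
\item Where $\del_\eta L = 0$, we have $x \geq 0$, and there is $k \in \{0,1\}$ with $L = k \int_{-\infty}^x h$ and $\del_x L = k\,h(x)$.
\item Where $|\del_\xi R| \leq 1$, we have $x \leq 2$ and $|\xi| \leq 2$.  Where $|\del_\eta L| \leq 1$, we have $x \geq -1$ and $|\eta| \leq 2$.
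\end{enumerate}
\end{lem}

\begin{proof}
We have $\del_\xi R = \chi'(\xi) \int_x^\infty h - \max\{x-1,0\}^2 - \psi'(\xi)$.  The first term is non-zero exactly when $0 < \xi < 1$ and $x < 1$, and then the other two vanish.  So there is no cancellation:
\[ |\del_\xi R| = \chi'(\xi) \int_x^\infty h \; + \; \max\{x-1,0\}^2 + \psi'(\xi) . \]
This gives (3) for $R$.  It also shows that $\del_\xi R = 0$ in just two situations.  Either $x < 1$ and $\xi \in \{0,1\}$, in which case (1) holds with $j = \xi$; or $x = 1$ and $\xi \in [0,1]$, in which case (1) holds with $j=0$ because $h(1) = 0$.  The argument for $L$ is the same, after reflecting $x$ about $1/2$.
\end{proof}

\subsection{The function and its critical points.}
For $u,v \in \bR$, let $I(u,v)$ be the oriented integral $\int_u^v f$ if $u \leq v$, and the oriented integral $\int_u^v g$ if $u \geq v$.  We define
\begin{equation}
\label{e:S}
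S(m,a,b,\xi,\eta) = I(x_2,x_1) + I(x_4,x_3) + q + R(x_+,\xi) + L(x_-,\eta) .
\end{equation}

The hyperplanes $a = 0$ and $b = 0$ cut $\bR^5$ into four closed \emph{quadrants}.  On a quadrant $\sigma$, each $I$ term has a fixed integrand and each of $x_\pm$ is a fixed $x_i$.  With these choices, \eqref{e:S} defines a $C^1$ function $S_\sigma$ on all of $\bR^5$ that agrees with $S$ on $\sigma$.  In particular $S$ is continuous.  At a point of $\sigma$ we have
\begin{equation}
\label{e:fibre}
\del_\xi S_\sigma = \del_\xi R(x_+,\xi) \qquad \text{and} \qquad \del_\eta S_\sigma = \del_\eta L(x_-,\eta),
\end{equation}
so these two derivatives are the same for all quadrants containing that point.

\begin{defin}
\label{defin:critical}
A point $p \in \bR^5$ is a \emph{critical point} of $S$ if some convex combination of the covectors $dS_\sigma(p)$ is zero, where $\sigma$ ranges over the quadrants containing $p$.
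\end{defin}

\noindent
When $ab \neq 0$ this is the usual notion.

\begin{proof}[Proof of Proposition \ref{prop:rectangle}]
Let $p = (m,a,b,\xi,\eta)$ be a critical point with $S(p) \notin \{0,A\}$.  Both derivatives in \eqref{e:fibre} vanish at $p$.  By Lemma~\ref{lem:switch}, every $x_i$ lies in $[0,1]$, and there are $j,k \in \{0,1\}$ such that the switches contribute
\[ -j\,h(x_+)\,dx_+ + k\,h(x_-)\,dx_- \]
to $dS_\sigma(p)$ for each quadrant $\sigma$ containing $p$.  Therefore $dS_\sigma(p) = \alpha(y^\sigma)$, where $y^\sigma$ is given by the following table.  The entries in the column $y^\sigma_i$ are to be evaluated at $x_i$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cc|cccc}
\sigma & x_+ & x_- & y^\sigma_1 & y^\sigma_2 & y^\sigma_3 & y^\sigma_4 \\ \hline
a \geq 0, \ b \geq 0 & x_1 & x_3 & f - jh & f & g + kh & g \\
a \geq 0, \ b \leq 0 & x_4 & x_2 & f & f - kh & g & g + jh \\
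a \leq 0, \ b \geq 0 & x_2 & x_4 & g & g + jh & f & f - kh \\
a \leq 0, \ b \leq 0 & x_3 & x_1 & g + kh & g & f - jh & f
\end{array}
\]
Since $j,k \in \{0,1\}$, each entry in the last four columns is either $f$ or $g$.  So all of the points $(x_i,y^\sigma_i)$ lie on $\gamma(f,g)$.

As $p$ is critical and $\alpha$ is affine in $y$, we have $\alpha(y) = 0$ for some convex combination $y$ of the rows $y^\sigma$ with $p \in \sigma$.  By Lemma~\ref{lem:form}, it is enough to show that $(a,b) \neq (0,0)$ and that these rows are all equal.  If $ab \neq 0$, there is just one such row and we are done.  The involution $(a,b) \mapsto (-a,-b)$ preserves $S$ and permutes the $S_\sigma$, so three cases remain.

\smallskip
\emph{Case 1: $a > 0$ and $b = 0$.}  Here $x_1 = x_4 = x_+$ and $x_2 = x_3 = x_-$.  The first and second rows both satisfy
\[ y_1 - y_4 = (1-j)\,h(x_+), \qquad y_2 - y_3 = (1-k)\,h(x_-), \]
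and hence so does $y$.  By \eqref{e:sides} these differences are non-zero.  Thus $j = k = 0$, and both rows read $(f,f,g,g)$.

\smallskip
\emph{Case 2: $a = 0$ and $b > 0$.}  Here $x_1 = x_2 = x_+$ and $x_3 = x_4 = x_-$.  The first and third rows both satisfy
\[ y_2 - y_1 = j\,h(x_+), \qquad y_3 - y_4 = k\,h(x_-), \]
and hence so does $y$.  By \eqref{e:sides} these differences are non-zero.  Thus $j = k = 1$, and both rows read $(g,f,f,g)$.

\smallskip
\emph{Case 3: $a = b = 0$.}  Here every $x_i$ equals $m \in [0,1]$, and Lemma~\ref{lem:switch} gives
\[ S(p) = j \int_m^1 h + k \int_0^m h . \]
For all four rows the coefficient of $dm$ in $\alpha(y^\sigma)$ is $(k-j)\,h(m)$, so this number is zero.  Thus $j = k$ or $m \in \{0,1\}$.  Either way $S(p) \in \{0,A\}$, so this case does not occur.
\end{proof}

\section{Linking and the proof of Theorem~\ref{thm:main}.}
\label{sec:linking}

It remains to find a critical value between $0$ and $A$.  We bound $S$ from above on a disc and from below on a sphere, and then try to push the disc off the sphere by decreasing $S$.

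Fix $N \geq 1$ with $2\rho N^2 \geq A$, and consider the topological disc
\[ D = \{ (m,a,0,0,0) : |m| \leq N+1, \ 0 \leq a \leq N \} . \]

\begin{lem}
\label{lem:disc}
We have $S < A$ on $D$ and $S \leq 0$ on $\del D$.
\end{lem}

\begin{proof}
Both switches vanish on $D$, so that
\[ S = \int_{m-a}^{m+a} h \; - \; 2\rho a^2 . \]
This is $0$ when $a = 0$.  It is always at most $A - 2\rho a^2$, which is less than $A$ when $a > 0$ and at most $0$ when $a = N$.  Finally, the integral vanishes when $|m| = N+1$.
\end{proof}

Since $f(\frac12) > g(\frac12)$, we may fix $0 < r < \frac14$ so small that
\begin{equation}
\label{e:gap}
f(u) - g(v) > \rho r \qquad \text{for all } u,v \in J := [\tfrac12 - 2r, \tfrac12 + 2r] .
\end{equation}
Consider the sphere
\[ \Sigma = \{ (\tfrac12,a,b,\xi,\eta) : a^2 + b^2 + \xi^2 + \eta^2 = r^2 \} . \]

\begin{lem}
\label{lem:sphere}
We have $S > 0$ on $\Sigma$.
\end{lem}

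\begin{proof}
On $\Sigma$, every $x_i$ lies in $J \subset (0,1)$.  Write $S$ as the sum of the four terms
\[ I(x_2,x_1) + I(x_4,x_3) - 2\rho a^2, \qquad 2b^2/\rho, \qquad R(x_+,\xi), \qquad L(x_-,\eta) . \]
They vanish when $a$, $b$, $\xi$, $\eta$ respectively vanish, and it suffices to show that each is positive otherwise.

If $a \neq 0$, then $I(x_2,x_1) + I(x_4,x_3)$ is the integral of $f$ over a subinterval of $J$ of length $2|a|$, minus the integral of $g$ over another of the same length.  By \eqref{e:gap} it exceeds $2|a|\rho r \geq 2\rho a^2$.  The claim for the second term is clear.  The third term equals $\chi(\xi) \int_{x_+}^1 h > 0$ if $0 < \xi \leq r$, and equals $-\psi(\xi) > 0$ if $\xi < 0$.  The fourth is treated in the same way.
\end{proof}

The rest is the standard deformation argument, which we give in full.

\begin{proof}[Proof of Proposition \ref{prop:critical}]
Let $\delta = \min_\Sigma S$ and $c = \max_D S$.  The two lemmas, and the fact that $D$ meets $\Sigma$, give $0 < \delta \leq c < A$.  Assume that the closed set $E = S^{-1}([\delta,c])$ contains no critical point.

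We first construct a vector field along which $S$ decreases.  For $p \in E$, the convex hull of the covectors $dS_\sigma(p)$ with $p \in \sigma$ misses the origin.  So there is a vector $v_p$ with
\[ dS_\sigma(v_p) < -1 \quad \text{at } p, \text{ for every quadrant } \sigma \text{ containing } p . \]
These inequalities persist on an open neighbourhood $U_p \subset \{S > 0\}$ of $p$ that meets no other quadrant.  The set
\[ K = \{ x_- \geq -1, \ x_+ \leq 2, \ |\xi| \leq 2, \ |\eta| \leq 2 \} \subset \bR^5 \]
is compact.  For $p \notin K$, Lemma~\ref{lem:switch}(3) and \eqref{e:fibre} allow us to choose $v_p$ among the four unit vectors $\pm\del_\xi$, $\pm\del_\eta$, and we do so.

Cover $\bR^5$ by finitely many $U_p$ with $p \in E \cap K$, all the $U_p$ with $p \in E \setminus K$, and the open set $\bR^5 \setminus E$.  Use a smooth partition of unity to combine the constant fields $v_p$ on these $U_p$ with the zero field on $\bR^5 \setminus E$.  The result is a bounded smooth vector field $V$ such that
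\[ V = 0 \ \text{ on } \{S \leq 0\}, \qquad dS_\sigma(V) \leq 0 \ \text{ on } \sigma, \qquad dS_\sigma(V) < -1 \ \text{ on } \sigma \cap E \]
for every quadrant $\sigma$.

Since $V$ is bounded, its flow $\phi_t$ exists for all time, and by Lemma~\ref{lem:disc} it fixes $\del D$ pointwise.  Along a trajectory, $S$ is continuous, and its upper right derivative is at most the largest value of $dS_\sigma(V)$ among the quadrants containing the current point.  So $S$ never increases along a trajectory, and it falls at rate at least $1$ while the trajectory is in $E$.  A trajectory starting on $D$ begins with $S \leq c$, and so it has $S < \delta$ by time $c$.  Hence $\phi_c(D)$ is disjoint from $\Sigma$.

Now identify $D$ with a rectangle in the $(m,a)$-plane, and define
\[ P \colon \bR^5 \longrightarrow \bR^2 \colon (m,a,b,\xi,\eta) \longmapsto \left( m, \sqrt{a^2+b^2+\xi^2+\eta^2} \right) . \]
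Then $P$ is the identity on $D$, and $P^{-1}(\frac12,r) = \Sigma$.  The continuous map $P \circ \phi_c \colon D \to \bR^2$ is therefore the identity on $\del D$ and omits the interior point $(\frac12,r)$ of $D$.  Composing it with radial projection from that point retracts $D$ onto $\del D$, which is impossible.  So $E$ contains a critical point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition~\ref{prop:rectangle} to the critical point given by Proposition~\ref{prop:critical}.
\end{proof}

\end{document}
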